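# Sharp noise thresholds for the averaging of generalized Landau–Lifshitz dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freidlin and Hu proved that the slow motion of a generalized Landau–Lifshitz system with damping $\varepsilon$ and noise $\delta$ converges to a random process on a graph if first $\varepsilon\to0$ and then $\delta\to0$. We prove the simultaneous limit and find how small the noise may be. When the energy is single-valued, $\delta/\varepsilon\to\infty$ suffices, in any genus and with any number of saddles. In the two-well case this condition is also necessary, and we compute the capture law for $\delta\asymp\varepsilon$. For flows with Diophantine minimal components, $\delta\ge\varepsilon^a$ suffices for every $a<1/2$, while $a=1/2$ can fail.

## 1. Setting and results

### 1.1 The model

Let $M$ be a closed connected surface with area form $\omega$ and area measure $\mu$. Let $v$ be a smooth divergence-free vector field with flow $\Phi_t$, so that $\eta=\iota_v\omega$ is closed. We assume that $v$ has at least one zero, that its zeros are nondegenerate, and that no orbit joins two distinct saddles. Let $X$ be the diffusion with generator
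$$L=\varepsilon^{-1}v+b+\delta^2(\Delta+c).\tag{1}$$
Here $b,c$ are smooth vector fields, acting on functions as derivations, and $\Delta=\operatorname{div}\nabla$. Divergence refers to $\mu$, and the gradient to an arbitrary Riemannian metric.

Every smooth elliptic diffusion generator has the form $\Delta+c$. Hence (1) covers equations (4.1) and (5.2) of Freidlin and Hu [FH],
$$\dot X=\varepsilon^{-1}\nabla F\times\mathbf d+\nabla F\times\mathbf p+\delta\sigma\circ\dot W .$$
There $M$ is a component of a level set of $F$, and $\mu$ is surface area divided by $|\nabla F|$. The generalized Landau–Lifshitz equation is the case $\mathbf d=\nabla G$.

We use the classical structure theorem for such flows (see [NZ], [DK]). The periodic orbits fill finitely many open annuli. Their complement has finitely many components, each of one of three kinds:

- a centre;
- a *figure eight*, consisting of a saddle and two loops;
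- a *minimal component*: the closure of an open set, bounded by saddle loops (if any), in which every half-orbit not tending to a saddle is dense.

There are no minimal components when $\eta$ is exact, in particular when $\mathbf d=\nabla G$. Collapsing each periodic orbit and each of these components to a point gives a finite graph $\Gamma$ and a projection $\pi:M\to\Gamma$.

On an annulus write $\eta=\pm dh$. Then $d\mu=dt\,dh$, where $t$ is flow time. Put
$$T(h)=\oint dt,\qquad\Theta(h)=\oint bh\,dt,\qquad Q(h)=\oint|\nabla h|^2dt .$$
From now on, "vertex" means a vertex other than a centre. At an edge-end $j$ attached to a vertex $O$, normalize $h$ to be positive on the edge and zero at $O$. Then $T=O(|\log h|)$, and the limits $\Theta_j=\Theta(0+)$ and $Q_j=Q(0+)>0$ are finite. **We assume that all $\Theta_j\neq0$.** The end is *outgoing* if $\Theta_j>0$ and *incoming* otherwise. Let $\Theta_+$ be the sum of the positive $\Theta_j$ at $O$, and let $m_O=\mu(\pi^{-1}O)$.

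The limit process $Y$ of [FH] follows $\dot h=\Theta/T$ on the edges. At $O$ it waits an exponential time of mean $m_O/\Theta_+$, and then takes the outgoing end $j$ with probability $\Theta_j/\Theta_+$. The wait is zero at a figure eight, and infinite if there is no outgoing end.

Call $x$ *regular* if it lies on a periodic orbit with $\Theta\ne0$. Let $\Gamma_0$ consist of the vertices and the projections of regular points. The process $Y$ never leaves $\Gamma_0$, since $\Theta/T$ is smooth on edges and is $O(h)$ at centres. It crosses a whole edge between successive visits to vertices, so it makes boundedly many visits in bounded time.

A minimal component contains in its interior a closed transversal $\mathcal C$, which we parametrize by $\eta$. The first return map $S$ is a minimal interval exchange, defined off the nonempty finite set $D$ of points that run into a saddle before returning. Let $D_m=\bigcup_{0\le k<m}S^{-k}D$. The components of $\mathcal C\setminus D_m$ are the *$m$-cylinders*; there are $m\,\#D$ of them. Let $e(m)$ be their least length. We call the component *Diophantine* if, for some $\mathcal C$,
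$$e(m)\ge m^{-1-o(1)}.\tag{2}$$
This is a full-measure condition. For every irreducible permutation and almost every length vector, the singularities of the $m$-th iterate of the interval exchange are $m^{-1-o(1)}$-separated [MMY], [K]. On the torus, $S$ is a rotation and this is just the Borel–Cantelli lemma.

### 1.2 Previous results

Convergence $\pi(X)\Rightarrow Y$ is known in the **iterated** limit, first $\varepsilon\to0$ and then $\delta\to0$. It is due to Wolansky [W] and Brin–Freidlin [BF] for Hamiltonian systems, and to Freidlin–Hu [FH, Theorems 4.1, 4.2, 5.1, 5.2] for the equations above. Ergodic components were treated by Dolgopyat–Freidlin–Koralov [DFK] on the torus and by Dolgopyat–Koralov [DK] in general genus. A diagonal argument then gives convergence when $\delta\to0$ slowly enough, with no rate. I know of no earlier explicit threshold for this limit.

Without noise, one can randomize the initial point, following Arnold [A]; see [BF] and [FH, Theorem 3.1]. For one separatrix crossing, Neishtadt [N] obtains the capture probability with error $O(r+\varepsilon|\log\varepsilon|/r)$ for initial data spread over a box of size $r$. Neishtadt and Okunev [NO] compute the deterministic phase that decides the capture. With several saddles, this regularization can fail [BF].

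### 1.3 New results

Let $\varepsilon_n,\delta_n\to0$ be positive, and let $X^n$ have the corresponding generator $L_n$. The symbol $\Rightarrow$ denotes weak convergence in $C([0,\infty),\Gamma)$.

**Theorem 1 (simultaneous limit).**

(a) *Suppose that there is no minimal component and that $\delta_n/\varepsilon_n\to\infty$. Then $\pi(X^n)\Rightarrow Y$ from every regular starting point.*

(b) *Suppose that all minimal components are Diophantine and that $\delta_n\ge\varepsilon_n^a$ for some $a<1/2$. Then $\pi(X^n)\Rightarrow Y$ from every regular point, and from every non-saddle point of a minimal component.*

For the converse, consider the two-well situation of [FH]. Let $O$ be a figure eight whose end bounded by both loops is incoming, and whose other ends $1,2$ are outgoing. Let $\mathcal N$ be the preimage of a closed star around $O$ on which $\Theta\neq0$. Let $A=\{0<h<h_0\}$ be its incoming annulus. Let $P_n(x)$ be the probability that $X^n$, started at $x$, leaves $\mathcal N$ through end 1. Put
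$$p=\frac{\Theta_1}{\Theta_1+\Theta_2},\qquad \sigma^2(h)=2\int_0^h\frac{Q(s)}{|\Theta(s)|^3}\,ds .$$

**Theorem 2 (critical window and necessity).** *Suppose that $\delta_n/\varepsilon_n\to\kappa\in[0,\infty)$. There are $\mathbb R/\mathbb Z$-valued first integrals $\xi_n$ of $v+\varepsilon_nb$, defined on each compact subset of $A$ for large $n$, such that for every smooth $f$*
$$f(\xi_n)\rightharpoonup\int_0^1 f,\qquad P_n\,f(\xi_n)\rightharpoonup\int_0^1f(\xi)\,\mathbf P\{\xi+\kappa\sigma(h)Z \bmod 1\in(0,p)\}\,d\xi .$$
*Here $Z$ is standard normal, and the convergence is weak-$*$, locally in $A$.*

*Whenever $\liminf\delta_n/\varepsilon_n<\infty$, we have $P_n(x)\not\to p$ for almost every $x\in A$. In particular $\pi(X^n)\not\Rightarrow Y$ from these points.*

Thus, for the two-well system of [FH], **the simultaneous limit holds if and only if $\delta/\varepsilon\to\infty$.**

**Theorem 3 (the exponent $1/2$ is sharp).** *There are a system on the torus with a Diophantine minimal component $E$, and a sequence $\varepsilon_n\to0$, with the following property. For every choice of $\delta_n\le\sqrt{\varepsilon_n}$, the convergence $\pi(X^n)\Rightarrow Y$ fails for a set of starting points in $E$ of positive measure.*

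The method also extends regularization by the initial point [FH, Theorem 3.1] to minimal components.

**Theorem 4.** *Suppose that each figure eight has exactly one incoming end, and that each minimal component is $\mu$-ergodic and has no incoming end. Let $X_0^n$ have a fixed density, concentrated on $\pi^{-1}\Gamma_0$. Then $\pi(X^n)\Rightarrow Y$ for all $\varepsilon_n,\delta_n\to0$, including $\delta_n\equiv0$.*

The iterated limit does not need (2); we use it to obtain the explicit exponent. We do not address the exponentially long time scales of [FH, Theorem 4.3].

The flux computation in §2 is a weak form of the one in [A], [BF], [N]. The main new step is in §3: a solution of $Lu=O(1)$ is almost bounded from one side along some typical sample path, and in two dimensions the Dirichlet integral then controls its oscillation. This is in the spirit of the Courant–Lebesgue lemma.

We often omit the index $n$. Constants $C$ do not depend on $n$.

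## 2. Weak limits

On an annulus choose an angle $\theta\in\mathbb R/\mathbb Z$ with $v=T^{-1}\partial_\theta$, and solve $v\chi=\Theta/T-bh$. Locally uniformly,
$$L(h+\varepsilon\chi)=\Theta/T+O(\varepsilon+\delta^2).\tag{3}$$
Itô's formula and Gronwall's lemma give *classical averaging*: $h(X_t)$ converges in probability to the solution of $\dot h=\Theta/T$, uniformly on bounded time intervals on which that solution stays in a compact part of the edge.

Let $\mathcal D$ be the algebra of functions on $\Gamma$ that are smooth on edges and constant near vertices and centres. We regard them as smooth functions on $M$ with $v\varphi=0$. For a vertex $O$, let $\varphi_r\in\mathcal D$ equal $1$ at $O$, equal $\vartheta(h/r)$ on the adjacent ends, and vanish elsewhere. Here $\vartheta$ is a fixed nonincreasing cutoff, equal to $1$ near $0$ and to $0$ beyond $1$.

Call a sequence of smooth functions $u_n$ *admissible* if $|u_n|\le K$ and $|L_nu_n|\le K$ for some $K$. Passing to a subsequence, we always assume that $u_n\rightharpoonup u$ and $L_nu_n\rightharpoonup g$ weak-$*$ in $L^\infty$.

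**Lemma 1.** *The function $u$ is flow-invariant. Where $\Theta\neq0$, it is a locally Lipschitz function of $h$ with $\Theta u'=\oint g\,dt$. It has limits $u_j$ at the ends attached to a vertex $O$, and*
$$\sum_j\Theta_ju_j=\int_{\pi^{-1}O}(g+u\operatorname{div}b)\,d\mu,\qquad \sum_j\Theta_j=\int_{\pi^{-1}O}\operatorname{div}b\,d\mu.\tag{4}$$

*Proof.* Since $\varepsilon Lu_n\to0$, we have $vu=0$ in distributions. For $\varphi\in\mathcal D$, integration by parts removes the singular term and gives
$$\int g\varphi\,d\mu=-\int u\operatorname{div}(\varphi b)\,d\mu .$$
On an edge, $\oint\operatorname{div}(\varphi b)\,dt=(\varphi\Theta)'$ by the divergence theorem. This gives the differential equation. The limits $u_j$ exist because $T$ is integrable. Taking $\varphi=\varphi_r$ and $r\to0$ gives the first identity in (4). The second is the case $u_n\equiv1$. ∎

What remains to be proved is a matching condition.

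> **(M)** At each vertex $O$ there is a number $u_O$ such that $u=u_O$ a.e. on $\pi^{-1}O$, and $u_j=u_O$ for every incoming end $j$.

When (M) holds, we view $u$ as a function on $\Gamma_0$ with $u(O)=u_O$.

**Lemma 2.** *Let $\nu$ be a probability measure on $\pi^{-1}\Gamma_0$. Suppose that every convergent admissible (sub)sequence satisfies (M) and $\int u_n\,d\nu\to\int u\circ\pi\,d\nu$. Then $\pi(X^n)\Rightarrow Y$ when $X^n_0\sim\nu$.*

*Proof.* By (4) and (M),
$$\sum_{j\text{ outgoing}}\Theta_j(u_j-u_O)=\int_{\pi^{-1}O}g\,d\mu.\tag{5}$$
Suppose that $g=\lambda u-f$ over $\Gamma_0$, where $\lambda>0$ and $f$ is a bounded function on $\Gamma_0$. Along edges, $u(Y_t)$ has derivative $g(Y_t)$. By (M), it does not jump on arrival at a vertex. On departure it jumps by $u_j-u_O$. By (5), this jump has mean zero if $m_O=0$, and has compensator $g(O)\,dt$ during the wait if $m_O>0$. So the right-continuous version of $u(Y_t)-\int_0^tg(Y_s)\,ds$ is a martingale. Hence $u=\mathcal R_\lambda f$, where $\mathcal R_\lambda$ is the resolvent of $Y$.

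For $f_i\in\mathcal D$ and $\lambda_i>0$, the iterated resolvents of $X^n$,
$$u_n=\mathcal R^n_{\lambda_1}\big(f_1\,\mathcal R^n_{\lambda_2}(f_2\cdots\mathcal R^n_{\lambda_k}f_k)\big),$$
form an admissible sequence. By the previous paragraph and induction on $k$, every weak-$*$ limit coincides over $\Gamma_0$ with the same expression for $Y$. By hypothesis, the integrals against $\nu$ converge as well. These integrals are the Laplace transforms of
$$(s_1,\dots,s_k)\mapsto\mathbf E\prod_i f_i(X^n_{s_1+\dots+s_i}).$$
For $\varphi\in\mathcal D$, the drift and the rate of quadratic variation of $\varphi(X^n)$ are uniformly bounded. Since $\mathcal D$ separates points of the compact space $\Gamma$, the processes $\pi(X^n)$ are tight. Uniqueness of Laplace transforms identifies every limit as $Y$. ∎

**Proof of Theorem 4.** At a figure eight, take for $u_O$ the value at the only incoming end. On a minimal component, $u$ is constant by ergodicity, and there are no incoming ends. So (M) holds. Since $\nu$ has a density, weak-$*$ convergence gives the other hypothesis of Lemma 2. If $\delta_n=0$, the resolvents satisfy their equations in distributions, which is all that was used. ∎

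## 3. Proof of Theorem 1(a)

Let $u_n$ be admissible. Integrating the identity
$$L(u_n^2)=2u_nLu_n+2\delta^2|\nabla u_n|^2\tag{6}$$
over $M$ gives
$$\|\nabla u_n\|_{L^2}\le C/\delta.\tag{7}$$

**Lemma 3.** *Let $X^n$ start at $x$, let $s_n\le1$, and let $\Omega_n$ be events with probability tending to $1$. There are $a_n\to0$ and, for large $n$, two sample paths $\gamma^\pm$ in $\Omega_n$ such that*
$$\pm\big(u_n(\gamma^\pm_t)-u_n(x)\big)\ge-Ks_n-a_n\qquad(0\le t\le s_n).$$

*Proof.* The continuous martingale $u_n(X_t)-u_n(x)-\int_0^tLu_n(X_s)\,ds$ is bounded by $3K$. By optional stopping, it stays above $-a$ on $[0,s_n]$ with probability at least $a/(a+3K)$. Choose $a=a_n\to0$ so slowly that this exceeds $\mathbf P(\Omega_n^c)$. This gives $\gamma^+$. For $\gamma^-$, use $-u_n$. ∎

**Lemma 4.** *If $\delta/\varepsilon\to\infty$, then $u_n(x)\to u(\pi x)$ at every regular point $x$.*

*Proof.* Let $\bar h$ be the averaged trajectory from $\pi x$, and fix a small $s>0$. Let $J$ be the interval between $\bar h(s/3)$ and $\bar h(2s/3)$. It is nondegenerate because $\Theta\ne0$. Put $\ell=C\varepsilon+\delta\varepsilon^{1/4}$, so that $\ell=o(\delta)$. For suitable constants $C_1,C$, the following hold on $[0,s]$ with probability tending to $1$:

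1. $h(X_t)$ stays close to $\bar h(t)$, and so takes every value in $J$.
2. On each time interval of length $C_1\varepsilon$, the lifted angle increases by at least $1$.
3. On each such interval, $h(X_t)$ oscillates by at most $\ell$.

The first statement is classical averaging. The second holds because the angle has drift $1/(\varepsilon T)+O(1)$, while its martingale part tends to zero. For the third, $h(X_t)$ has bounded drift. On each of $O(1/\varepsilon)$ intervals of length $2C_1\varepsilon$, the oscillation of its martingale part has sixth moment $O(\delta^6\varepsilon^3)$. The probability that one of these oscillations exceeds $\delta\varepsilon^{1/4}$ is therefore $O(\varepsilon^{1/2})$.

A path with these properties meets every segment $\{\theta=\text{const}\}$ within distance $\ell$ of every $h\in J$. By Lemma 3, each of the two functions
$$w_\pm=\big(\mp(u_n-u_n(x))-Ks-a_n\big)_+$$
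vanishes along one such path. Apply the one-dimensional Poincaré inequality in $h$ and integrate over $\theta$. With (7), this gives
$$\|w_\pm\|_{L^2(h\in J)}\le C\ell\|\nabla u_n\|_{L^2}\le C\ell/\delta\to0 .$$
So $u_n(x)$ differs from the mean of $u_n$ over $\{h\in J\}$ by at most $Ks+o(1)$. Let $n\to\infty$ and then $s\to0$, using the continuity of $u$ from Lemma 1. ∎

**Lemma 5.** *If $\delta/\varepsilon\to\infty$, then (M) holds at every figure eight.*

*Proof.* There are three ends, and (4) gives $\sum\Theta_j=\sum\Theta_ju_j=0$. If only one end is incoming, take its value for $u_O$. Otherwise exactly one end is outgoing; let $u_O$ be its value. By (6),
$$\int\varphi_rL(u_n^2)\,d\mu\ge-2K^2\int\varphi_r\,d\mu.$$
By Lemma 4, $u_n^2\to u^2$ a.e. near the figure eight. Integrating by parts and letting $n\to\infty$, then $r\to0$, we get $\sum\Theta_ju_j^2\ge0$. Hence $\sum\Theta_j(u_j-u_O)^2\ge0$. Only incoming ends contribute to this sum, and their $\Theta_j$ are negative. Thus $u_j=u_O$. ∎

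Lemmas 2, 4 and 5 prove Theorem 1(a).

## 4. Proof of Theorem 1(b)

The hypothesis says that $\varepsilon\le\delta^{2+\gamma}$ for some $\gamma>0$. In particular, Lemmas 4 and 5 apply. Fix a minimal component $E=\pi^{-1}O$ and an admissible sequence. By Lemma 2, it suffices to prove (M) at $O$, and that $u_n(x)\to u_O$ at non-saddle points $x\in E$.

### 4.1 Orbits of the return map

Call $y\in\mathcal C$ *typical* if its two-sided orbit is defined. This excludes only countably many points. The use of Kac's inequality below adapts an argument of Boshernitzan on linear recurrence.

**Lemma 6.** *Uniformly in typical $y$, the points $y,Sy,\dots,S^Ny$ are $N^{-1-o(1)}$-separated and $N^{-1+o(1)}$-dense.*

*Proof.* On a $k$-cylinder $J$, the map $S^k$ is a translation by some $r\neq0$. If $|r|<|J|$, then $z-r\in J$ for an endpoint $z$ of $J$, and both $z$ and $z-r$ belong to $D_{2k}$. So in every case $|r|\ge e(2k)$. This proves separation.

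Now let $J$ be an $m$-cylinder. The first return time to $J$ takes at most $\#D+3$ values $t_1<t_2<\cdots$, because it can change only at the first backward visits to $J$ of $D$ and of $\partial J$. Put $t_0=0$. Let $F(i)$ be the measure of the set of points of $J$ with return time greater than $i$. Kac's inequality gives $\sum_{i\ge0} F(i)\le|\mathcal C|$.

The set defining $F(i)$ is, up to finitely many points, a union of $(m+i)$-cylinders. Also, $F$ is constant and positive on $[t_l,t_{l+1})$. Therefore
$$t_{l+1}-t_l\le|\mathcal C|/e(m+t_l).$$
Applying (2) boundedly many times, all return times are at most some $R(m)=m^{1+o(1)}$. By minimality, any $R(m)$ consecutive points of a typical orbit meet every $m$-cylinder.

Some $m$-cylinder has length at most $|\mathcal C|/m$. Every $(R(m)+m)$-cylinder has an iterate of order at most $R(m)$ that meets this short cylinder, and hence lies in it. So all $(R(m)+m)$-cylinders have length at most $|\mathcal C|/m$. An orbit segment of length $R(R(m)+m)=m^{1+o(1)}$ meets them all, which proves density. ∎

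### 4.2 Transport along a strip

For a fixed transversal $\Sigma$ parametrized by $\eta$, put
$$U_\Sigma(y)=\int\varrho(t)\,u_n(\Phi_ty)\,dt,$$
where $\varrho$ is a smooth probability density supported in a short interval $(0,t_*)$. Suppose that the flow carries an arc $J\subset\Sigma$ to another fixed transversal $\Sigma'$, by a map $S$ and in smooth time $\tau(y)\ge0$. Set
$$G(y)=\int_0^{\tau(y)+t_*}(1+|\nabla u_n|)(\Phi_ty)\,dt .$$
We claim that, for $\psi\in C_c^\infty(J)$,
$$\Big|\int\psi\,(U_{\Sigma'}\circ S-U_\Sigma)\,dy\Big|\le C\varepsilon\int(|\psi|+\delta^2|\psi'|)\,G\,dy.\tag{8}$$

Pull everything back by the area-preserving immersion $(t,y)\mapsto\Phi_ty$, and take
$$\Psi(t,y)=\psi(y)\int_{-\infty}^t[\varrho(s)-\varrho(s-\tau(y))]\,ds .$$
The integral on the left of (8) equals $\iint\Psi\,vu_n\,dt\,dy$. The second factor of $\Psi$ varies only in the two end boxes, where it is built from fixed smooth functions of the box coordinates. Moreover, $dy=\pm\eta$ is bounded. Hence $|\Psi|\le|\psi|$ and $|\nabla\Psi|\le C(|\psi|+|\psi'|)$. Substituting
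$$vu_n=\varepsilon\big(Lu_n-(b+\delta^2c)u_n-\delta^2\Delta u_n\big)$$
and integrating the last term by parts once proves (8).

### 4.3 The limit is constant on $E$

Write $U=U_{\mathcal C}$. By (7), $\|U'\|_{L^2}\le C/\delta$. Put
$$w=\delta^{2+\gamma/2},\qquad w_k=(k+1)w,\qquad N=\lfloor\delta^{-1-\gamma/8}\rfloor .$$
Then $\varepsilon\le w$ and $\varepsilon\delta^2\le w^2$. Also, $w_N\asymp\delta^{1+3\gamma/8}$ is much smaller than both $e(N)$ and the separation in Lemma 6.

Let $y$ be typical and $y_k=S^ky$. After reversing the orientation of $\mathcal C$ if necessary, the $N$-cylinder of $y$ contains $y+[0,5w_N]$. The arcs
$$I_k=y_k+[w_k,4w_k],\qquad 0\le k<N,$$
are then disjoint and lie at distance at least $w$ from $D$. The saddles are nondegenerate, so the return time on these arcs is at most $C\log(1/\delta)$.

Let $\mathcal E_k$ be the integral of $(1+|\nabla u_n|)^2$ over the strip $0<t<\tau+t_*$ above $I_k$. These strips cover each point at most twice. Hence (7) and Cauchy–Schwarz give
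$$\sum_k\mathcal E_k\le C\delta^{-2},\qquad\int_{I_k}G\,dy\le C\big(w_k\log(1/\delta)\,\mathcal E_k\big)^{1/2}.\tag{9}$$

Fix a probability density $\psi_0\in C_c^\infty(1,2)$, and let
$$a_k=\int\psi_0(z)\,U(y_k+w_kz)\,dz.$$
We pass from $a_k$ to $a_{k+1}$ in two steps. First replace $y_k$ by $y_{k+1}$. By (8), the change is at most
$$C\varepsilon(w_k^{-1}+\delta^2w_k^{-2})\int_{I_k}G\le C\frac w{w_k}\int_{I_k}G .$$
Then replace $w_k$ by $w_{k+1}$. Differentiating in the width bounds this change by $C(w/w_k)\int_{SI_k}|U'|$. Since $|U'\circ S|\le CG$, it obeys the same estimate. By (9),
$$\sum_{k<N}|a_{k+1}-a_k|\le \frac C\delta\Big(\log(1/\delta)\sum_{k<N}\frac{w^2}{w_k}\Big)^{1/2}\le C\delta^{\gamma/4}\log(1/\delta)\to0 .$$
In addition, $|a_0-U(y)|\le\sqrt{2w}\,\|U'\|_{L^2}\to0$.

The function $U$ takes the value $a_k$ within distance $2w_k$ of $y_k$. By Lemma 6, it therefore equals $U(y)+o(1)$ on an $\ell$-dense set, where $\ell=N^{-1+o(1)}+2w_N=o(\delta)$. The Poincaré inequality gives
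$$\|U-U(y)\|_{L^2}\le o(1)+C\ell/\delta\to0,$$
uniformly in typical $y$. Thus the oscillation of $U$ tends to zero. Its mean converges, so $U$ converges **uniformly** to a constant $u_O$. Since $u$ is invariant and almost every orbit in $E$ meets $\mathcal C$, we get $u=u_O$ a.e. on $E$.

### 4.4 Pointwise convergence on $E$

Let $x\in E$ be a non-saddle point, possibly on a boundary loop. Take flow-box coordinates $(t,y)$ centred at $x$, with $v=\partial_t$ and $dy=\pm\eta$. Put $\tilde u_n(t,z)=u_n(t,\delta^2z)$.

By (7), $\partial_z\tilde u_n$ is bounded in $L^2(dt\,dz)$. In the coordinates $(t,z)$, the coefficients of $\varepsilon L-\partial_t$ and their derivatives are $O(\varepsilon/\delta^2)$. So $\partial_t\tilde u_n\to0$ in distributions. Every weak-$*$ limit of $\tilde u_n$ is therefore a bounded function $\tilde u(z)$ with $\tilde u'\in L^2$. In particular it is continuous.

At least one side of $\{y=0\}$ lies in $E$. On that side, orbits with small $y\ne0$ reach $\mathcal C$ through finitely many fixed flow boxes and at most two saddle passages. This takes time $O(|\log|y||)$. Apply (8) with $\psi=\delta^{-2}\psi_1(y/\delta^2)$, where $\psi_1$ is any test function on the corresponding open half-line. As in (9), the right side is $O(\varepsilon\delta^{-2}\sqrt{\log(1/\delta)})\to0$. By §4.3, $\tilde u=u_O$ on this half-line. By continuity,
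$$\tilde u(0)=u_O.\tag{10}$$

Started at $x$, the process crosses $0\le t\le t_*$ in time $O(\varepsilon)$ with probability tending to $1$. During this time $|y|=O(\varepsilon+\delta\sqrt\varepsilon)=o(\delta^2)$ in probability. Lemma 3 then gives, for each $t\in(0,t_*)$, points $z_\pm(t)$ with
$$z_\pm(t)=o(1),\qquad \pm\big(\tilde u_n(t,z_\pm(t))-u_n(x)\big)\ge-o(1),$$
uniformly in $t$. By the bound on $\partial_z\tilde u_n$, the mean of $\tilde u_n$ over $(0,t_*)\times(-r,r)$ is within $C\sqrt r+o(1)$ of $u_n(x)$. Letting $n\to\infty$ and then $r\to0$, (10) gives $u_n(x)\to u_O$.

### 4.5 Incoming ends

An incoming end $j$ is bounded by one saddle loop. Cover the loop, minus the saddle, by countably many flow boxes with $y=h$ on the periodic side. Along a diagonal subsequence, the limits $\tilde u$ exist in all these boxes. They agree on overlaps and hence coincide.

Let $q\in C_c^\infty(0,\infty)$ and $\psi(z)=\int_0^zq$. On this end, insert $\varphi=\psi(h/\delta^2)\varphi_r$ into
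$$\int\varphi\,Lu_n\,d\mu=\int u_n\big[-\operatorname{div}(\varphi(b+\delta^2c))+\delta^2\Delta\varphi\big]\,d\mu .$$
Let $n\to\infty$ and then $r\to0$. The left side tends to $0$. As in Lemma 1, the terms in which $\psi$ is not differentiated tend to $\Theta_ju_j\int q$. The remaining terms equal
$$\int dz\oint\tilde u_n\,\big(-q\,bh+q'|\nabla h|^2\big)\,dt+O(\delta^2|\log\delta|).$$
Since $|bh|+|\nabla h|^2\le C|v|$, a ball of radius $\rho$ about the saddle contributes $O(\rho)$, uniformly in $n$. We may therefore pass to the limit, obtaining
$$\Theta_ju_j\int q\,dz+\int\tilde u\,(-\Theta_jq+Q_jq')\,dz=0 .$$
Since $\Theta_j<0$, this says that
$$Q_j\tilde u'=|\Theta_j|(\tilde u-u_j)\quad\text{on }(0,\infty).$$
The only bounded solution is $\tilde u\equiv u_j$. By (10), $u_j=u_O$. This proves (M) and completes the proof of Theorem 1(b). ∎

## 5. Proof of Theorem 2

Write $V=v+\varepsilon b$. For small $\varepsilon$ it has a single zero in $\mathcal N$, a saddle $o_\varepsilon$ at distance $O(\varepsilon)$ from the saddle of $v$. The function $\xi$ below is a version of the pseudo-phase used in [NO]. Part (a) is the ribbon picture of [BF] and [FH].

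**Lemma 7.** *For small $\varepsilon$ there are $p_\varepsilon\in(0,1)$ and a smooth $\mathbb R/\mathbb Z$-valued function $\xi$ with $V\xi=0$, defined on $\mathcal N$ off $o_\varepsilon$ and its unstable separatrices, such that:*

(a) *orbits with $\xi\in(0,p_\varepsilon)$ leave through end 1, and orbits with $\xi\in(p_\varepsilon,1)$ leave through end 2;*

(b) *$\varepsilon\nabla\xi\to W:=\pm\nabla h/\Theta(h)$ locally uniformly in $A$, with a fixed sign;*

(c) *for fixed $a>0$ and small $\varepsilon$, the set where $\operatorname{dist}(\xi,\{0,p_\varepsilon\})\ge a$ is compact, and $|\nabla\xi|\le C/\varepsilon$ on it.*

*Proof.* Enlarge $\mathcal N$ slightly, so that it is bounded by level curves $\Sigma_0,\Sigma_1,\Sigma_2$ of $h+\varepsilon\chi$. By (3) with $\delta=0$, the field $V$ enters through $\Sigma_0$ and leaves through $\Sigma_1,\Sigma_2$. Away from the figure eight, $h+\varepsilon\chi$ is monotone along $V$, with speed of order $\varepsilon$.

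*Transit times.* Let $H$ be the smooth first integral of $v$ that equals $h$ on the incoming end and $-h$ on the other two. The function $VH=\varepsilon\,bH$ vanishes at $o_\varepsilon$, so $|bH|\le C|V|$. Thus a passage through a small box of size $\rho$ about $o_\varepsilon$ changes $H$ by $O(\rho\varepsilon)$, however long it lasts. Sufficiently near the figure eight, an excursion between two passages follows a loop $j$, takes bounded time, and changes $H$ by $-\varepsilon(\Theta_j+O(\rho))$.

Fix $\rho$ small. Then the ranges of $H$ in successive passages decrease, with gaps of at least $c_0\varepsilon$ for some $c_0>0$. A passage that stays at distance at least $d$ from $o_\varepsilon$ lasts $O(|\log d|)$. For all but boundedly many passages we may take $d\asymp|H|^{1/2}$. Summing, and using the integrability of $\log|H|$, we find:
$$\text{an orbit arc at distance}\ge d\text{ from }o_\varepsilon\text{ lasts at most }C/\varepsilon+C|\log d|.\tag{11}$$
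Moreover, no orbit comes within $O(\varepsilon^2)$ of $o_\varepsilon$ in two different passages. So every half-orbit leaves the region or tends to $o_\varepsilon$, and both stable separatrices come from $\Sigma_0$.

*Proof of (a).* The unstable separatrix that follows loop $j$ has $H<0$ in all later passages. It therefore stays in well $j$ and leaves through $\Sigma_j$. The two stable separatrices cut $\Sigma_0$ into two arcs. The exit curve is constant on each arc by continuity, and differs on the two sides of a stable separatrix. Define $\xi=\theta+\text{const}$ on $\Sigma_0$, so that the arc leading to $\Sigma_1$ is $(0,p_\varepsilon)$, and extend $\xi$ along orbits.

*Proof of (b).* Write $d\xi=\varepsilon^{-1}J\,\iota_V\omega$. This form is closed, so
$$V\log|J|=-\varepsilon\operatorname{div}b.\tag{12}$$
By (3), $\iota_V\omega$ restricts to $\pm\varepsilon(\Theta+O(\varepsilon))\,d\theta$ on $\Sigma_0$. Hence $|J|=1/|\Theta|+O(\varepsilon)$ there. The orbit average of $\operatorname{div}b$ is $\Theta'/T$, which is the derivative of $\log|\Theta|$ along the averaged motion. Classical averaging applied to (12) gives $|J|\to1/|\Theta(h)|$ locally uniformly in $A$, as required.

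*Proof of (c).* Take a box of size $\varepsilon^2$ about $o_\varepsilon$, with sides parallel to the eigendirections. Orbits enter it through two sides, each of which crosses a stable separatrix. The backward orbits from these sides stay at distance at least of order $\varepsilon^2$ from $o_\varepsilon$. By (11) and (12), $J$ is bounded on these sides. So on them $\xi$ lies within $O(\varepsilon)$ of $\{0,p_\varepsilon\}$. The orbits in (c) therefore miss the box. By (11) they cross the region in time $O(1/\varepsilon)$, so they form a compact set, and by (12) $J$ is bounded along them. ∎

Now $L_nP_n=0$ in $\mathcal N$ and $0\le P_n\le1$. Testing (6) against a cutoff from $\mathcal D$ gives
$$\|\nabla P_n\|_{L^2}\le C/\delta\quad\text{on compact subsets of the interior of }\mathcal N.\tag{13}$$
By classical averaging, $P_n\to1$ on end 1 and $P_n\to0$ on end 2, locally uniformly.

Let $e_k=e^{-2\pi ik\xi_n}$. For $k\neq0$, (b) gives
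$$e_k=-\frac{\varepsilon\,W\cdot\nabla e_k}{2\pi ik|W|^2}+o(1).$$
Integration by parts shows that $e_k\rightharpoonup0$. Hence $f(\xi_n)\rightharpoonup\int f$. Pass to a subsequence along which $p_{\varepsilon_n}\to p_*$ and $P_ne_k\rightharpoonup F_k$ for every $k$.

**The equation for $F_k$.** For $\varphi\in C_c^\infty(A)$, (13) and (b) give
$$\delta^2\int\nabla P_n\cdot\nabla(\varphi e_k)=-2\pi ik\frac{\delta^2}\varepsilon\int\varphi e_k\,W\cdot\nabla P_n+o(1).$$
Integrating by parts and using (b) again, we see that this converges to $4\pi^2k^2\kappa^2\int\varphi F_k|W|^2$. Test $LP_n=0$ against $\varphi e_k$. Since $Ve_k=0$,
$$-\varepsilon^{-1}\int P_ne_k\operatorname{div}(\varphi V)\,d\mu\longrightarrow4\pi^2k^2\kappa^2\int\varphi F_k|W|^2d\mu .$$
Multiplying by $\varepsilon$ shows that $vF_k=0$, so $F_k=F_k(h)$. Taking $\varphi=\varphi(h)$ gives $\Theta F_k'=4\pi^2k^2\kappa^2Q\,\Theta^{-2}F_k$. As $\Theta<0$,
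$$F_k(h)=F_k(0+)\,e^{-2\pi^2k^2\kappa^2\sigma^2(h)}.\tag{14}$$

**The boundary values.** By Fourier expansion, $P_nf(\xi_n)\rightharpoonup\Lambda_h(f)$ for smooth $f$, where $\Lambda_h(f)$ is continuous up to $h=0$. For $f\ge0$ we have $0\le\Lambda_0(f)\le\int f$.

Let $f\in C_c^\infty(p_*,1)$. By (c), the function $f(\xi_n)$, extended by zero, is smooth on $\mathcal N$, with gradient $O(1/\varepsilon)$. Test $LP_n=0$ against $\varphi_rf(\xi_n)$. By (13), Cauchy–Schwarz and $\delta/\varepsilon=O(1)$,
$$\limsup_n\Big|\int P_nf(\xi_n)\,b\varphi_r\,d\mu\Big|\le C_f\,\mu(\operatorname{supp}\varphi_r)^{1/2}.$$
On the part of $\operatorname{supp}(b\varphi_r)$ in end 1, we have $f(\xi_n)=0$ by (a). On the part in end 2, $P_n\to0$. The incoming end contributes $\int\Lambda_h(f)\,\Theta\varphi_r'\,dh$. Letting $r\to0$ gives $\Lambda_0(f)=0$.

The same argument for $1-P_n$ gives $\Lambda_0(f)=\int f$ when $f\in C_c^\infty(0,p_*)$. Since $\Lambda_0$ is dominated by Lebesgue measure, $\Lambda_0(f)=\int_0^{p_*}f$ for all $f$. Testing against $\varphi_r$ alone gives $(\Theta_1+\Theta_2)\Lambda_0(1)=\Theta_1$, so $p_*=p$.

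Thus (14) gives exactly the Fourier coefficients of the function in Theorem 2. The limit does not depend on the subsequence, so the whole sequence converges.

**Necessity.** If $P_n\to p$ on a set of positive measure, then $F_1=0$ a.e. on that set, because $e_1\rightharpoonup0$. But
$$|F_1(h)|=\frac{\sin\pi p}\pi\,e^{-2\pi^2\kappa^2\sigma^2(h)}>0 .$$
If only $\liminf\delta_n/\varepsilon_n<\infty$ is assumed, apply this to a subsequence. Finally, $\pi(X^n)\Rightarrow Y$ from $x$ would imply $P_n(x)\to p$, since $Y$ leaves the star with nonzero speed. ∎

## 6. Proof of Theorem 3

**The system.** Work on $\mathbb R^2/\mathbb Z^2$ with $\omega=dx\wedge dy$. Choose a bump function $B$, supported in a small disc in $0<x<1/3$, such that $y+B$ has exactly two critical points, a nondegenerate maximum and a nondegenerate saddle. The saddle has one loop, which bounds a disc around the maximum. Choose $\beta\in C_c^\infty(2/3,1)$ with $\int\beta=1$, and put
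$$\eta_\alpha=d\big(y+B(x,y)+B(x-\tfrac13,y-s)\big)-\alpha\beta(x)\,dx,\qquad\alpha\in[0,1].$$
The two discs bounded by loops do not depend on $\alpha$. Let $E$ be the complement of their interiors.

The return map to $\{x=0\}$ is the rotation by $\alpha$, with singular set of the form $D=\{d,d+s\}$. By Borel–Cantelli, for almost every $(\alpha,s)$ no orbit joins the two saddles, and $E$ is a Diophantine minimal component. For almost every $\alpha$, the partial quotients of each parity are unbounded. We can therefore fix such a pair $(\alpha,s)$ for which there are reduced fractions $a/q$, with $q\to\infty$, satisfying
$$0<\alpha-a/q=o(q^{-2}).$$

Choose $b$ with $\operatorname{div}b$ supported inside the two discs, with integral $1$ over one and $-1$ over the other. Then $O=\pi(E)$ has one incoming and one outgoing end, and
$$\mathbf P_O(Y_t=O)=e^{-t/\mu(E)}.\tag{15}$$
The form $\zeta=\iota_b\omega$ is closed on $E$. The periodic orbits of $\eta_{a/q}$ in $E$ wind $q$ times in the $x$ direction, have length $O(q)$, and have period at least $q/3$. Adding a constant multiple of $\partial_y$ to $b$ adds a multiple of $dx$ to $\zeta$ and does not affect (15). We may thus assume that $\oint\zeta\ge q$ on all these orbits, for all $a/q$.

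**A resonant annulus.** Take an open arc of $\{x=0\}$ of length $1/(2q)$ that misses $D+\mathbb Z/q$. Its orbits under $\eta_{a/q}$ fill an annulus $A_q\subset E$. On it $\eta_{a/q}=dh_q$, where $h_q$ ranges over $(0,1/(2q))$. Define
$$\varepsilon=\frac{q\alpha-a}{\oint\zeta},\qquad\text{so that}\quad0<\varepsilon\le\alpha-a/q=o(q^{-2}).$$
The closed form $\eta_\alpha+\varepsilon\zeta$ has period zero on $A_q$, so it equals $d\psi$ there. Thus $(v+\varepsilon b)\psi=0$.

Any two points of $A_q$ are joined within $A_q$ by a path of length $O(q)$, and $|d(\psi-h_q)|=o(q^{-2})$. After adding a constant to $\psi$, we get $\sup|\psi-h_q|=o(1/q)$. The first and second derivatives of $\psi$ are bounded uniformly in $q$. Until $X$ leaves $A_q$, the drift and the rate of quadratic variation of $\psi(X_t)$ are therefore $O(\delta^2)$.

Now $\delta\le\sqrt\varepsilon=o(1/q)$. By Doob's inequality, a process started where $h_q$ is in the middle third of its range stays in $A_q$ up to any fixed time, with probability tending uniformly to $1$. This set of starting points has area at least $\frac1{6q}\cdot\frac q3=\frac1{18}$. Hence, for every $t$,
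$$\liminf_n\int_E\mathbf P_x(X^n_t\in E)\,d\mu(x)\ge\tfrac1{18}.$$
Suppose that $\pi(X^n)\Rightarrow Y$ for almost every $x\in E$. Then (15), the portmanteau theorem and Fatou's lemma bound the left side by $\mu(E)e^{-t/\mu(E)}$. For large $t$ this is a contradiction. ∎
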